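\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\HK}{{\rm HK}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dto}{\rightsquigarrow}

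\title{\large\bf The Hess-Schrader-Uhlenbrock inequality for $1$-forms
under arbitrary semibounded distributional Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwae~\cite{Kuwae} proved the Hess-Schrader-Uhlenbrock inequality
$|P_t^{\HK}\omega|\leq P_t^{\kappa}|\omega|$ on Dirichlet spaces tamed by a
signed measure $\kappa$ with $\kappa^+$ of Dynkin class and $2\kappa^-$ of
extended Kato class. We remove both size conditions and allow $\kappa$ to be
any quasi-local distribution whose Schr\"odinger form is bounded below. From
the gradient estimate $|\d P_tf|\leq P_t^{\kappa}|\d f|$ alone, which is also
necessary, we construct the Hodge-Kodaira Laplacian and prove the inequality.
This covers every tamed space in the sense of Erbar, Rigoni, Sturm and
Tamanini~\cite{ERST}, and some spaces that are not tamed. The proof also shows
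that ${\sf BE}_2(\kappa,\infty)$ improves to ${\sf BE}_1(\kappa,\infty)$ for
every $2$-moderate distribution.
\end{abstract}

\section{Statement of Main Theorem}

\subsection{Framework}

Let $M$ be a Lusin space with a $\sigma$-finite Borel measure $\m$ of full
support. Let $(\E,\F)$ be a symmetric, quasi-regular, strongly local Dirichlet
form on $L^2=L^2(M;\m)$ with carr\'e du champ $\Gamma$, so that
$\E(f,g)=\int\Gamma(f,g)$. Its generator, semigroup and resolvent are
$\Delta$, $P_t$ and $G_\alpha$. Integrals and pointwise statements refer to
$\m$ unless indicated otherwise. For a bilinear form $a$ we write
$a(u)=a(u,u)$ and $a_\alpha=a+\alpha(\cdot,\cdot)_{L^2}$. A subscript $+$
denotes the nonnegative elements of a function space.

We use the first order calculus of \cite{Gigli,Braun}, which needs no
curvature bound. The cotangent module $L^2(T^*M)$ is generated by the
differentials $\d f$, $f\in\F$, and $\la\d f,\d g\ra=\Gamma(f,g)$. The Leibniz
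and chain rules hold, and $\d f=0$ on each level set of $f$. Exterior products
carry the determinant inner product. We put
\[
\cA:=(\F\cap L^\infty)+\R1,\qquad \d1:=0,\qquad
\cT:=\{f\in D(\Delta)\mid\Delta f\in\F\}.
\]

A \emph{nest} is an increasing sequence $(U_n)$ of quasi-open sets covering
$M$ quasi-everywhere. The spaces
$\F_{U_n}=\{u\in\F\mid\tilde u=0\text{ q.e. off }U_n\}$ are closed order
ideals of $\F$ with dense union; see \cite{KwFunc}.

\begin{defn}[Semibounded distributions]
Following \cite{ERST}, a \emph{quasi-local distribution} is a linear
functional $\kappa$ on $\bigcup_n\F_{U_n}$, for some nest, which is continuous
on each $\F_{U_n}$. Set $\cC:=\bigcup_n\F_{U_n}\cap L^\infty$ and
\[
Q^\kappa(u,\phi):=\int\Gamma(u,\phi)+\la\kappa,u\phi\ra,
\qquad u\in\cA,\ \phi\in\cC.
\]
We call $\kappa$ \emph{semibounded} if
$\lambda_\kappa:=\inf\{Q^\kappa(\phi)\mid\phi\in\cC,\ \|\phi\|_2=1\}>-\infty$.
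\end{defn}

For semibounded $\kappa$ the form $(Q^\kappa,\cC)$ is closable
(Lemma~\ref{lem:closable}). We denote its closure by $\E^\kappa$, and the
associated semigroup and resolvent by $P_t^\kappa$ and $R_\alpha^\kappa$. They
preserve positivity, so they act on all nonnegative measurable functions by
monotone approximation.

In \cite{ERST}, $\kappa$ is called \emph{moderate} if its Feynman-Kac
semigroup is bounded on $L^\infty$, uniformly for $t\leq1$, and
\emph{$2$-moderate} if $2\kappa$ is moderate. A moderate $\kappa$ is
semibounded, and $P_t^\kappa$ is its Feynman-Kac semigroup
(Remark~\ref{rem:FK}). By symmetry and interpolation, this semigroup is then
bounded on every $L^p$, uniformly for $t\leq 1$.

\begin{assumption}\label{asmp}
There is $q\in[1,2]$ such that $q\kappa$ is semibounded,
$\sup_{t\leq1}\|P_t^{q\kappa}\|_{2/q,2/q}<\infty$, and
\begin{equation}\label{eq:GE}
|\d P_tf|^q\leq P_t^{q\kappa}\bigl(|\d f|^q\bigr)
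\qquad\text{for all }f\in\F,\ t\geq0.
\end{equation}
\end{assumption}

Since $Q^\kappa=(1-\frac1q)\E+\frac1qQ^{q\kappa}$, the distribution $\kappa$
is then semibounded too. For $q=1$ the norm condition is automatic.

The Bakry-\'Emery condition ${\sf BE}_q(\kappa,\infty)$ enters only through
the following fact \cite[Theorems~3.4 and~3.6]{ERST}, written in our
normalization. If $q\in\{1,2\}$ and $q\kappa$ is moderate, then
${\sf BE}_q(\kappa,\infty)$ is equivalent to \eqref{eq:GE}. A space is
\emph{tamed} if ${\sf BE}_1(\kappa,\infty)$ holds for a moderate $\kappa$.
Thus every tamed space satisfies Assumption~\ref{asmp}.

Let $\cR\subset L^2(T^*M)$ be the space of finite sums
$\omega=\sum_ig_i\,\d f_i$ with $f_i\in\cT$, $g_i\in\cA$ and
$|\d g_i||\d f_i|\in L^2$. For such an expression put
\begin{equation}\label{eq:d}
\d\omega:=\sum_i\d g_i\wedge\d f_i,\qquad
\d_*\omega:=-\sum_i\bigl(g_i\Delta f_i+\Gamma(g_i,f_i)\bigr),
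\end{equation}
and define the Hodge-Kodaira energy by
\[
\E^{\HK}(\omega,\eta):=\int\bigl(\la\d\omega,\d\eta\ra
+\d_*\omega\,\d_*\eta\bigr).
\]

\subsection{Main Results}

\begin{thm}[Hess-Schrader-Uhlenbrock inequality]\label{thm:main}
Suppose Assumption~\ref{asmp}. Then \eqref{eq:d} does not depend on the
expression of $\omega$, and $(\E^{\HK},\cR)$ is densely defined and closable
in $L^2(T^*M)$. Let $H^{1,2}(T^*M)$ be the domain of its closure, and
$P_t^{\HK}$, $R_\alpha^{\HK}$ the associated semigroup and resolvent.
\begin{enumerate}
\item[\rm(1)] $P_t^{\HK}\d f=\d P_tf$ for $f\in\F$ and $t\geq0$.
\item[\rm(2)] If $\omega\in H^{1,2}(T^*M)$, then $|\omega|\in D(\E^\kappa)$
and $\E^\kappa(|\omega|)\leq\E^{\HK}(\omega)$.
\item[\rm(3)] $|R_\alpha^{\HK}\omega|\leq R_\alpha^\kappa|\omega|$ for
$\omega\in L^2(T^*M)$ and $\alpha>-\lambda_\kappa$.
\item[\rm(4)] $|P_t^{\HK}\omega|\leq P_t^\kappa|\omega|$ for
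$\omega\in L^2(T^*M)$ and $t\geq0$.
\end{enumerate}
\end{thm}

The hypothesis is sharp. Semiboundedness is needed for $Q^\kappa$ to define a
semigroup on $L^2$, and (1) and (4) together give back \eqref{eq:GE} with
$q=1$.

On closed manifolds, (4) goes back to Hess, Schrader and
Uhlenbrock~\cite{HSU1,HSU2} and Simon~\cite{Simon}. Boundaries were treated by
Shigekawa~\cite{Shigekawa} and Hsu~\cite{Hsu}, among others. Braun obtained
(4) on ${\rm RCD}(K,\infty)$ spaces~\cite{BraunHeat}, and for extended Kato
measures under an additional hypothesis \cite[Theorem~8.41]{Braun}. The
closest result is that of Kuwae \cite[Theorem~1.2]{Kuwae}. He proved the
resolvent and semigroup inequalities under ${\sf BE}_2(\kappa,\infty)$ and
the condition
\begin{equation}\label{eq:Kato}
\begin{gathered}
\kappa\text{ is a signed smooth measure},\\
\kappa^+\text{ is of Dynkin class},\qquad
2\kappa^-\text{ is of extended Kato class}.
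\end{gathered}
\end{equation}
In that case our semigroups coincide with his (Proposition~\ref{prop:same}),
so Theorem~\ref{thm:main} contains his theorem. Among more recent works,
\cite{BRRT} keeps the extended Kato assumption, and \cite{Misumi} takes
domination as an axiom for constructing stochastic parallel transport. We know
of no earlier construction of the Hodge-Kodaira Laplacian on a general tamed
space. Section~\ref{sec:ex} shows that Assumption~\ref{asmp} admits spaces not
tamed by any measure as in \eqref{eq:Kato}, and spaces not tamed at all.

\begin{cor}[$C_0$-property on $L^p$]\label{cor:Lp}
Suppose Assumption~\ref{asmp}. Let $p\in[1,\infty[$ and
$\sup_{t\leq1}\|P_t^\kappa\|_{p,p}<\infty$. Then $P_t^{\HK}$ extends to a
$C_0$-semigroup on $L^p(T^*M)$ satisfying
$|P_t^{\HK}\omega|\leq P_t^\kappa|\omega|$. If $\kappa$ is moderate, this
holds for all $p\in[1,\infty[$, and for $p=\infty$ with weak* continuity in
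place of strong continuity.
\end{cor}

In \cite[Corollary~1.3]{Kuwae}, the range $p<2$ and the continuity statements
require $\kappa^-$ to be of Kato class.

\begin{cor}[Self-improvement]\label{cor:self}
Assumption~\ref{asmp} implies \eqref{eq:GE} with $q=1$. In particular,
${\sf BE}_2(\kappa,\infty)$ and ${\sf BE}_1(\kappa,\infty)$ are equivalent for
every $2$-moderate quasi-local distribution $\kappa$.
\end{cor}

For constant $\kappa$ this is due to Bakry~\cite{Bakry} and
Savar\'e~\cite{Savare}. In \cite[Section~6]{ERST} it is proved for signed
measures subject to a condition on $\kappa^-$.

The proof in \cite{Kuwae} uses Braun's second order calculus. That calculus
rests on an algebra of test functions with bounded gradient and on the form
boundedness of $\kappa$, neither of which we can assume. We work instead on
sets where suitable excessive functions are bounded
(Sections~\ref{sec:dist} and~\ref{sec:test}). On these sets we apply Bakry's
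substitution of quadratic polynomials~\cite{Bakry}, whose use for Hessians and
vector fields we take from \cite{Savare,Gigli,Braun}
(Section~\ref{sec:Bochner}). The localization is removed by cut-off functions
built from supersolutions (Section~\ref{sec:HK}). The last step is a variant
of Ouhabaz's approach to domination by invariant convex sets~\cite{Ouhabaz}.

\section{Semibounded distributions}\label{sec:dist}

We repeatedly use a standard fact. A sequence that is bounded for a closed
form and converges in $L^2$ converges weakly in the form domain, and suitable
convex combinations of its tails converge strongly there.

For $\phi_k\in\cC$ write $\phi_k\dto\phi$ if $\phi_k\to\phi$ in $L^2$,
$\sup_k\E(\phi_k)<\infty$, and $|\phi_k|\leq\psi$ for a single $\psi\in\cC$.
Then $\phi\in\cC$ and $\phi_k\to\phi$ weakly in some $\F_{U_n}$. Moreover
$\phi_k^2\dto\phi^2$, and $u\phi_k\dto u\phi$ for $u\in\cA$. Hence
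\begin{equation}\label{eq:cont}
Q^\kappa(u,\phi_k)\to Q^\kappa(u,\phi),\qquad
\la\kappa,\phi_k^2\ra\to\la\kappa,\phi^2\ra.
\end{equation}
By locality, $Q^\kappa(u,\phi)=0$ if $u\phi=0$. Consequently, on $\cC$,
\begin{equation}\label{eq:lattice}
Q^\kappa(|\phi|)=Q^\kappa(\phi),\qquad
Q^\kappa(\phi\wedge\psi)+Q^\kappa(\phi\vee\psi)
=Q^\kappa(\phi)+Q^\kappa(\psi).
\end{equation}
If $h,u\in\cA$ and one of them lies in $\cC$, the Leibniz rule gives the
classical ground state identity
\begin{equation}\label{eq:IMS0}
Q^\kappa(hu)=Q^\kappa(u,h^2u)+\int u^2\Gamma(h).
\end{equation}

In the rest of this section no curvature bound is assumed. Except in
Remark~\ref{rem:FK}, $\kappa$ is any semibounded distribution,
$\alpha>-\lambda_\kappa$, and $\|u\|_\kappa^2:=Q^\kappa_\alpha(u)$. Closability
results like the next one are known for measure potentials~\cite{TU} and on
graphs~\cite{GKS}.

\begin{lem}\label{lem:closable}
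The form $(Q^\kappa,\cC)$ is closable. For $u\in D(\E^\kappa)$ the following
hold.
\begin{enumerate}
\item[\rm(1)] $|u|\in D(\E^\kappa)$ and $\||u|\|_\kappa\leq\|u\|_\kappa$. Hence
$P_t^\kappa$ preserves positivity.
\item[\rm(2)] If $u\geq0$ and $\psi\in\cC_+$, then $u\wedge\psi\in\cC$ and
$\|u\wedge\psi\|_{\F}\leq C_\psi(1+\|u\|_\kappa)$.
\item[\rm(3)] If $\phi\in\cC$ and $u\phi=0$, then $\E^\kappa(u,\phi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u,\psi\in\cC_+$ and $z=u\wedge\psi$. Since $0\leq z\leq\psi$, we have
$|\la\kappa,z^2\ra|\leq C\|z\|_{\F}$ with $C$ independent of $u$. By
\eqref{eq:lattice},
$\|z\|_{\F}^2\leq\|u\|_\kappa^2+C(1+\|z\|_{\F})$. This is (2) for
$u\in\cC_+$.

Let $\mathscr K$ be the abstract completion of $(\cC,Q^\kappa_\alpha)$. By
\eqref{eq:lattice} we may split a sequence into positive and negative parts.
So closability follows if every sequence $u_k\in\cC_+$ with
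$\|u_k\|_\kappa\leq1$ and $u_k\to0$ in $L^2$ tends weakly to $0$ in
$\mathscr K$. Passing to a subsequence, let $\xi$ be its weak limit. For
$\psi\in\cC_+$ we have $z_k:=u_k\wedge\psi\dto0$ and
$(u_k-z_k)(\psi-z_k)=0$. Therefore
\[
Q^\kappa_\alpha(u_k,\psi)
=Q^\kappa_\alpha(z_k,\psi)+Q^\kappa_\alpha(u_k,z_k)-Q^\kappa_\alpha(z_k)
\leq o(1)+\tfrac14 .
\]
Thus $(\xi,\psi)_{\mathscr K}\leq\frac14$ for all $\psi\in\cC_+$, and scaling
$\psi$ gives $(\xi,\psi)_{\mathscr K}\leq0$. Taking $\psi=u_k$ and letting
$k\to\infty$ yields $\xi=0$.

Now (1) and (2) follow by approximating $u$ by $u_k\in\cC$. In (3) we may
assume $u\geq0$. Then $u\wedge|u_k|\in\cC$ tends weakly to $u$ in
$D(\E^\kappa)$, and $Q^\kappa(u\wedge|u_k|,\phi)=0$.
\end{proof}

\begin{remark}\label{rem:FK}
Let $\kappa$ be moderate. In \cite[Propositions~2.45, 2.46 and
Theorem~2.47]{ERST} a nest $(U_{n,\ell})_\ell$ is chosen in each $U_n$ so that
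$Q^\kappa$ extends continuously to each $\F_{U_{n,\ell}}$. It is shown there
that the Feynman-Kac semigroup is associated with the relaxation of the
resulting form, and that this relaxation is bounded below.

Given a bounded $\phi\in\F_{U_n}$, approximate it in $\F$ from
$\bigcup_\ell\F_{U_{n,\ell}}$, truncate at $\pm|\phi|$, and take convex
combinations. By \eqref{eq:cont}, the resulting $\phi_k$ satisfy
$Q^\kappa(\phi_k)\to Q^\kappa(\phi)$ and $Q^\kappa(\phi_k-\phi)\to0$. Hence
$\kappa$ is semibounded and the relaxation is our $\E^\kappa$. The same
approximation shows that $\E^\kappa$ never changes when the nest is refined.
\end{remark}

Call a measurable set $E$ \emph{small} if $1_E\leq\psi$ for some
$\psi\in\cC$. For such $E$ put
\[
\cC(E):=\{\phi\in\F\cap L^\infty\mid\phi=0\text{ off }E\}\subset\cC,
\]
and let $\cA(E)$ consist of the functions that agree on $E$ with an element of
$\cA$. For $u\in\cA(E)$ and $\phi\in\cC(E)$, the objects $1_E\d u$,
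$u\phi\in\cC(E)$ and $Q^\kappa(u,\phi)$ are well defined by locality. The
algebra $\cA(E)$ is dense in $L^2(E)$.

Let $\cL$ be the set of finite measurable $W\geq0$ such that, for each
$\psi\in\cC_+$, the functions $\psi\wedge\eps W$, $0<\eps\leq1$, form a
bounded subset of $\F$. It is a convex cone, because
$\psi\wedge(a+b)=\psi\wedge(\psi\wedge a+\psi\wedge b)$ for $a,b\geq0$. It
contains $1$, $\F_+$ and $D(\E^\kappa)_+$. If $W\in\cL$ and $E$ is small, then
$W\wedge K\in\cA(E)$ for every constant $K\geq0$.

\begin{lem}\label{lem:exhaust}
Let $W\in\cL$.
\begin{enumerate}
\item[\rm(1)] For $\phi\in\cC_+$ there are small sets
$E_k\subset\{\phi>1/k\}$, on each of which $W$ is bounded, and
$\phi_k\in\cC(E_k)$ with $0\leq\phi_k\leq\phi$ and $\phi_k\dto\phi$.
\item[\rm(2)] For $v\in D(\E^\kappa)_+$ there are small sets $E_k$, on each of
which $W$ and $1/v$ are bounded, and $\phi_k\in\cC(E_k)$ with
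$0\leq\phi_k\leq v$ and $\|\phi_k-v\|_\kappa\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $E_k=\{1+W<k\phi\}$ and
$\phi_k=\phi-\phi\wedge\frac{1+W}k$. The functions allowed in (2) form a
convex set. By (1), its closure in $D(\E^\kappa)$ contains every $\phi\in\cC$
with $0\leq\phi\leq v$. It therefore contains $v$, which is a weak limit of
such functions by the proof of Lemma~\ref{lem:closable}(3).
\end{proof}

Put $T_t=e^{-\alpha t}P_t^\kappa$. A finite measurable $V\geq0$ is
\emph{$\kappa$-excessive} if $T_tV\leq V$ for all $t$. Sums and minima of
$\kappa$-excessive functions are $\kappa$-excessive, and so are finite
potentials $R_\alpha^\kappa c$ with $c\geq0$. A function $V\in D(\E^\kappa)$
is $\kappa$-excessive if and only if $\E^\kappa_\alpha(V,w)\geq0$ for all
$w\in D(\E^\kappa)_+$. This follows from the identity
$(V-T_tV,g)_{L^2}=\E^\kappa_\alpha(V,\int_0^tT_sg\,\d s)$.

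\begin{lem}\label{lem:exc}
\begin{enumerate}
\item[\rm(1)] Each $u\in D(\E^\kappa)$ has a $\kappa$-excessive majorant
$e\in D(\E^\kappa)$ with $\|e\|_\kappa\leq\|u\|_\kappa$.
\item[\rm(2)] Each $\kappa$-excessive $V$ belongs to $\cL$. If $V$ is bounded
on a small set $E$ and $\phi\in\cC(E)_+$, then $Q^\kappa_\alpha(V,\phi)\geq0$.
If moreover $V=R_\alpha^\kappa c$ with $c\geq0$, then
$Q^\kappa_\alpha(V,\phi)=\int c\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the element of least norm in $\{w\in D(\E^\kappa)\mid w\geq u\}$.

For (2), let $\psi\in\cC_+$, let $e$ be its majorant from (1), and put
$z=V\wedge e$. The forms $a_t(u,w)=t^{-1}(u-T_tu,w)_{L^2}$ are symmetric and
nonnegative. Since $z$ is excessive and $z\leq e$, we have
$a_t(z)\leq a_t(z,e)$, hence $a_t(z)\leq a_t(e)\leq\|\psi\|_\kappa^2$. So
$z\in D(\E^\kappa)$ and $\|z\|_\kappa\leq\|\psi\|_\kappa$. By
Lemma~\ref{lem:closable}(2), $V\wedge\psi=z\wedge\psi$ is bounded in $\F$
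independently of $V$. In particular $V\in\cL$.

Now choose $\psi\geq V$ on $E$. Then $z=z\wedge\psi=V$ on $E$, and
Lemma~\ref{lem:closable}(3) gives
$Q^\kappa_\alpha(V,\phi)=\E^\kappa_\alpha(z,\phi)\geq0$. If
$V=R_\alpha^\kappa c$, take $c_k\in L^2_+$ increasing to $c$ and put
$V_k=R_\alpha^\kappa c_k$. In the same way
$Q^\kappa_\alpha(V_k\wedge\psi,\phi)=\int c_k\phi$. Since
$V_k\wedge\psi\dto V\wedge\psi$, we can pass to the limit.
\end{proof}

For a function or $1$-form $\omega$ and a function $u\geq0$, put
$\Pi(\omega,u):=(|\omega|\wedge u)\,\omega/|\omega|$, with value $0$ where
$\omega=0$. This is the pointwise projection onto the ball of radius $u$, so
$|\Pi(\omega,u)-\Pi(\omega',u')|\leq|\omega-\omega'|+|u-u'|$. For the scalar
case of the next lemma, compare \cite{Voigt}.

\begin{lem}\label{lem:C0}
Let $p\in[1,\infty[$ and $\sup_{t\leq1}\|P_t^\kappa\|_{p,p}<\infty$. Let $S_t$
be a $C_0$-semigroup on $L^2$ or on $L^2(T^*M)$ with
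$|S_t\omega|\leq P_t^\kappa|\omega|$. Then $S_t$ extends to a $C_0$-semigroup
on the corresponding $L^p$-space, with the same domination.
\end{lem}

\begin{proof}
The extension and the domination follow from the density of $L^2\cap L^p$. For
$\omega\in L^2\cap L^p$ and large $\beta$, put
$V=\beta R_\beta^\kappa|\omega|\in L^2\cap L^p$ and
$\omega_\beta=\Pi(\omega,V)$. Then $|S_t\omega_\beta|\leq e^{\beta t}V$. So
the $L^2$-convergence $S_t\omega_\beta\to\omega_\beta$ as $t\to0$ also holds
in $L^p$, by dominated convergence. Likewise $\omega_\beta\to\omega$ in $L^p$
as $\beta\to\infty$, since $|\omega_\beta|\leq|\omega|$.
\end{proof}

\section{Test functions}\label{sec:test}

From now on Assumption~\ref{asmp} holds. Fix
$\alpha>\max\{0,-\lambda_\kappa\}$ larger than the growth bounds of
$P_t^{q\kappa}$ on $L^2$ and on $L^{2/q}$. Write $R:=R_\alpha^{q\kappa}$. For
$f\in\cT$ put
\[
c_f:=(\alpha+1)\bigl(|\d f|^q+|\d\Delta f|^q\bigr)\in L^{2/q},\qquad
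V_f:=Rc_f.
\]
For a tuple $\ff=(f_1,\dots,f_n)\in\cT^n$, Lemma~\ref{lem:exc} applied to
$q\kappa$ gives
\[
W_{\ff}:=\sum_i\bigl(|f_i|+V_{f_i}+RV_{f_i}\bigr)\in\cL.
\]
A small set is \emph{adapted} to $\ff$ if $W_{\ff}$ is bounded on it. Finite
unions and subsets of adapted sets are adapted.

If $f\in D(\Delta)$ and $|\d f|$ is bounded on a small set $E$, then
\begin{equation}\label{eq:ibp}
\int w\bigl(\phi\Delta f+\Gamma(\phi,f)\bigr)=-\int\phi\,\Gamma(f,w),
\qquad\phi\in\cC(E).
\end{equation}
This holds for $w\in\cA(E)$ by the Leibniz rule, and for $w\in\F$ by
truncation.

\begin{lem}\label{lem:Bochner1}
Let $f\in\cT$. Then $|\d f|^q\leq V_f$. If $V_f$ is bounded on a small set
$E$, then $\Gamma(f)\in\cA(E)$ and
\begin{equation}\label{eq:Bochner}
\tfrac12Q^{2\kappa}(\Gamma(f),\phi)
\leq\int\Delta f\,\bigl(\phi\Delta f+\Gamma(\phi,f)\bigr),
\qquad\phi\in\cC(E)_+.
\end{equation}
\end{lem}

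\begin{proof}
Put $u=|\d f|^q$ and $b=-q|\d f|^{q-2}\Gamma(f,\Delta f)$. Such products are
read as $0$ where $\d f=0$. Then $c:=\alpha u+b$ satisfies $|c|\leq c_f$ by
Young's inequality. By \eqref{eq:GE} and convexity,
\[
u-P_t^{q\kappa}u\leq|\d f|^q-|\d P_tf|^q
\leq q|\d f|^{q-2}\Gamma(f,f-P_tf).
\]
Let $T_t=e^{-\alpha t}P_t^{q\kappa}$, which is a $C_0$-semigroup on $L^{2/q}$
by Lemma~\ref{lem:C0}. Since $(P_tf-f)/t\to\Delta f$ in $\F$, we obtain
$(u-T_tu)/t\leq c_t$ with $c_t\to c$ in $L^{2/q}$ as $t\to0$. Applying
$\int_0^sT_r\,\d r$ and letting $t\to0$ gives
\[
u-T_su\leq Rc-T_sRc.
\]
So $V':=Rc-u$ satisfies $T_sV'\leq V'$, and letting $s\to\infty$ shows
$V'\geq0$. Hence $u\leq V_f$. Moreover $u=Rc^+-Rc^--V'$, where all three terms
are $q\kappa$-excessive and at most $V_f$. By Lemma~\ref{lem:exc}(2),
$u\in\cA(E)$ and
\[
Q^{q\kappa}(u,\phi)\leq\int b\phi,\qquad\phi\in\cC(E)_+.
\]
In particular $\Gamma(f)=u^{2/q}\in\cA(E)$.

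Put $\gamma=2/q-1\in[0,1]$. Replace $\phi$ by $\phi(u+\eps)^\gamma$ and drop
the nonnegative term containing $\Gamma(u)$. This gives
\[
\int(u+\eps)^\gamma\Gamma(u,\phi)+q\la\kappa,\phi u(u+\eps)^\gamma\ra
\leq\int b(u+\eps)^\gamma\phi.
\]
As $\eps\to0$ we have $\phi u(u+\eps)^\gamma\dto\phi\Gamma(f)$. Dividing the
limit by $q$ yields
$\frac12Q^{2\kappa}(\Gamma(f),\phi)\leq-\int\phi\Gamma(f,\Delta f)$, and
\eqref{eq:ibp} finishes the proof.
\end{proof}

Let $E$ be adapted to $\ff$. By polarization,
$\Gamma_{ij}:=\Gamma(f_i,f_j)\in\cA(E)$. For a polynomial $\Phi$ and
$F=\Phi(\ff)$, define on $E$
\[
\Delta F:=\sum_i\partial_i\Phi(\ff)\Delta f_i
+\sum_{i,j}\partial_{ij}\Phi(\ff)\Gamma_{ij}\in L^2(E).
\]
Then $\Gamma(F)\in\cA(E)$, and $\int\Gamma(F,\phi)=-\int\phi\Delta F$ for
$\phi\in\cC(E)$. We do not know that $F$ agrees on $E$ with an element of
$D(\Delta)$, so the next lemma needs an approximation.

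\begin{lem}\label{lem:Bochner2}
Inequality \eqref{eq:Bochner} holds with $F$ in place of $f$.
\end{lem}

\begin{proof}
Since $\ff$ is bounded on $E$, we may subtract a constant from $\Phi$ and
modify it outside a large ball, so that $\Phi\in C_c^\infty(\R^n)$ and
$\Phi(0)=0$. Then $F\in\F\cap L^\infty$, and $|\d F|^q\leq V$ for a multiple
$V$ of $\sum_iV_{f_i}$.

For $\beta\geq2\alpha$ put $F_\beta=\beta G_\beta F\in\cT\cap L^\infty$. By
Jensen's inequality and \eqref{eq:GE},
\[
|\d F_\beta|^q\leq\beta R_\beta^{q\kappa}V\leq2V.
\]
So $u_\beta:=\Gamma(F_\beta)$ is bounded on $E$ uniformly in $\beta$. With
$w=F_\beta-F$ we have $\Delta F_\beta=\beta w$. Hence
$V_{F_\beta}\leq C_\beta RV$, and Lemma~\ref{lem:Bochner1} applies to
$F_\beta$ on $E$. Fix $\chi\in\cC(E)_+$ and let $\beta\to\infty$.

\emph{Convergence of the Laplacians.} We have
\[
-\int\chi^2\Delta F_\beta\,(\Delta F_\beta-\Delta F)
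=\beta\int\Gamma(w,\chi^2w)\geq2\int\chi\,\Delta F_\beta\,\Gamma(\chi,w),
\]
and therefore
$\|\chi\Delta F_\beta\|_2\leq\|\chi\Delta F\|_2+2\|\Gamma(\chi,w)\|_2$. The
last term tends to $0$, because $w\to0$ in $\F$ and $|\d w|$ is uniformly
bounded on $E$. Also
$\int g\chi\Delta F_\beta=-\E(F_\beta,g\chi)\to\int g\chi\Delta F$ for
$g\in\cA$. Thus $\chi\Delta F_\beta\to\chi\Delta F$ weakly in $L^2$, and the
norm bound makes the convergence strong.

\emph{Convergence of $u_\beta$.} Put $N=\|\chi\,\d u_\beta\|_2$. Inequality
\eqref{eq:Bochner} for $F_\beta$ and $\phi=\chi^2u_\beta$ reads
\begin{align*}
\tfrac12N^2\leq{}&-\int\chi u_\beta\Gamma(\chi,u_\beta)
-\la\kappa,\chi^2u_\beta^2\ra\\
&+\int\chi\Delta F_\beta\bigl(u_\beta\chi\Delta F_\beta
+\chi\Gamma(u_\beta,F_\beta)+2u_\beta\Gamma(\chi,F_\beta)\bigr).
\end{align*}
The right side is at most $C(1+N)$ with $C$ independent of $\beta$. So $N$
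stays bounded and $\chi u_\beta\dto\chi\Gamma(F)$.

Since
$\frac12Q^{2\kappa}(u_\beta,\chi^2)
=Q^\kappa(\chi,\chi u_\beta)-\int u_\beta\Gamma(\chi)$,
we can pass to the limit in \eqref{eq:Bochner} when $\phi=\chi^2$. For general
$\phi\in\cC(E)_+$ take $\chi=\phi/\sqrt{\phi+\eps}$, and note that
$\chi^2\dto\phi$ as $\eps\to0$.
\end{proof}

\section{Bochner inequality for $1$-forms}\label{sec:Bochner}

Let $E$ be adapted to $\ff$, and let $\omega=\sum_ig_i\,\d f_i$ with
$g_i\in\cA(E)$. For now, $\d\omega$ and $\d_*\omega$ are computed on $E$ from
this expression by \eqref{eq:d}, and $\phi\omega$ stands for
$\sum_i(\phi g_i)\d f_i$. Then
\[
\d(\phi\omega)=\phi\,\d\omega+\d\phi\wedge\omega,\qquad
\d_*(\phi\omega)=\phi\,\d_*\omega-\la\d\phi,\omega\ra.
\]
Since $|\d\chi\wedge\omega|^2+\la\d\chi,\omega\ra^2=|\omega|^2\Gamma(\chi)$,
we get the analogue of \eqref{eq:IMS0}:
\begin{equation}\label{eq:IMS1}
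\E^{\HK}(\chi\omega)=\E^{\HK}(\omega,\chi^2\omega)
+\int|\omega|^2\Gamma(\chi),\qquad\chi\in\cC(E).
\end{equation}
For $\phi\in\cC(E)$ define
\begin{align*}
B_\omega[\phi]&:=\E^{\HK}(\omega,\phi\omega)
-\tfrac12Q^{2\kappa}(|\omega|^2,\phi),\\
B_{ij}[\phi]&:=-\tfrac12\int\phi\bigl(\Gamma(f_i,\Delta f_j)
+\Gamma(f_j,\Delta f_i)\bigr)-\tfrac12Q^{2\kappa}(\Gamma_{ij},\phi).
\end{align*}
Both are continuous for $\dto$ within $\cC(E)$. In place of Hessians we use
the functions
\[
H_{ikl}:=\tfrac12\bigl(\Gamma(f_k,\Gamma_{il})+\Gamma(f_l,\Gamma_{ik})
-\Gamma(f_i,\Gamma_{kl})\bigr)\in L^2(E),
\]
which satisfy
\begin{equation}\label{eq:H}
H_{ikl}=H_{ilk},\qquad H_{ikl}+H_{lki}=\Gamma(f_k,\Gamma_{il}).
\end{equation}
Finally, for $g\in\cA(E)^n$ and $c\in L^2(E)^{n\times n}$, set
\[
J(g,c)[\phi]:=\sum_{i,j}B_{ij}[\phi g_ig_j]
+\int\phi\Bigl(2\sum_{i,k,l}g_ic_{kl}H_{ikl}
+\Bigl|\sum_{k,l}c_{kl}\,\d f_k\otimes\d f_l\Bigr|_{\rm HS}^2\Bigr).
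\]

\begin{lem}\label{lem:identity}
If the $g_i$ are polynomials in $\ff$, then $B_\omega=J(g,c)$ with
$c_{kl}=\partial_kg_l$.
\end{lem}

\begin{proof}
Put $a=\phi g_i$. By definition, $\E^{\HK}(g_j\d f_j,a\,\d f_i)$ is the
integral of
\[
\Gamma(g_j,a)\Gamma_{ij}-\Gamma(g_j,f_i)\Gamma(f_j,a)
+\bigl(g_j\Delta f_j+\Gamma(g_j,f_j)\bigr)
\bigl(a\Delta f_i+\Gamma(a,f_i)\bigr).
\]
Apply \eqref{eq:ibp} three times, with $(w,\phi,f)$ equal to
$(\Gamma(g_j,f_i),a,f_j)$, $(\Gamma(g_j,f_j),a,f_i)$ and
$(\Delta f_j,ag_j,f_i)$. The integral becomes
\[
\int\Bigl(\Gamma(g_j,a)\Gamma_{ij}-ag_j\Gamma(f_i,\Delta f_j)
+a\bigl[\Gamma(f_j,\Gamma(g_j,f_i))-\Gamma(f_i,\Gamma(g_j,f_j))\bigr]\Bigr).
\]
By the chain rule the square bracket equals
$2\sum_k\partial_kg_j\,H_{ikj}-\Gamma(g_j,\Gamma_{ij})$, since the second
derivatives of $g_j$ cancel. Now sum over $i,j$ and use
\begin{multline*}
\sum_{i,j}\bigl(\Gamma(g_j,\phi g_i)\Gamma_{ij}
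-\phi g_i\Gamma(g_j,\Gamma_{ij})\bigr)-\tfrac12\Gamma(|\omega|^2,\phi)\\
=\phi\Bigl|\sum_j\d g_j\otimes\d f_j\Bigr|_{\rm HS}^2
-\tfrac12\sum_{i,j}\Gamma(\Gamma_{ij},\phi g_ig_j).
\end{multline*}
The term containing $\kappa$ is $-\la\kappa,\phi|\omega|^2\ra$ on both sides
of the claimed identity.
\end{proof}

\begin{lem}\label{lem:J}
$J(g,c)[\phi]\geq0$ for all $g\in\cA(E)^n$, $c\in L^2(E)^{n\times n}$ and
$\phi\in\cC(E)_+$.
\end{lem}

\begin{proof}
If $g=\nabla\Phi(\ff)$ for a polynomial $\Phi$, then $\d\omega=0$ and
$\d_*\omega=-\Delta(\Phi(\ff))$. So Lemma~\ref{lem:Bochner2} says that
$B_\omega\geq0$ on $\cC(E)_+$. For quadratic $\Phi$,
Lemma~\ref{lem:identity} turns this into
\begin{equation}\label{eq:frozen}
J(a+b(\ff-y),b)\geq0\quad\text{on }\cC(E)_+,
\end{equation}
for all constant vectors $y,a\in\R^n$ and constant symmetric matrices $b$.
Taking $b=0$ shows that each $B_{ii}$ is a positive functional and that
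\begin{equation}\label{eq:order}
|B_{ij}[\psi]|\leq\tfrac12(B_{ii}+B_{jj})[|\psi|],\qquad\psi\in\cC(E).
\end{equation}

Replacing $c$ by its symmetric part does not increase $J(g,c)[\phi]$, and this
number is continuous in $c\in L^2(E)^{n\times n}$. So we may assume that $c$
is symmetric with entries in $\cA(E)$. The map $Z=(\ff,g,c)$ is then bounded
on $E$. Choose a finite smooth partition of unity $(\theta_r)$ on its
essential range, with supports of diameter at most $\eps\leq1$. Pick
$(y_r,a_r,b_r)\in{\rm supp}\,\theta_r$ and put
$\phi_r=\phi\,\theta_r(Z)\in\cC(E)_+$.

On $\{\phi_r\neq0\}$ we have $|g-a_r-b_r(\ff-y_r)|+|c-b_r|\leq C\eps$. By
\eqref{eq:frozen} and \eqref{eq:order},
\[
J(g,c)[\phi_r]\geq-C\eps\Bigl(\sum_iB_{ii}[\phi_r]
+\int\phi_r\Bigl(1+\sum_{i,k,l}|H_{ikl}|\Bigr)\Bigr),
\]
with $C$ independent of $r$ and $\eps$. Both sides are linear in $\phi_r$. Sum
over $r$ and let $\eps\to0$.
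\end{proof}

\begin{prop}\label{prop:Kato}
Let $E$ be adapted to $\ff$, and $\omega=\sum_ig_i\,\d f_i$ with $g_i\in\cA$.
For $\phi\in\cC(E)_+$ and $\xi\in L^2(T^*M)$,
\begin{equation}\label{eq:K}
B_\omega[\phi]\geq\int\phi\bigl(\la\xi,\d|\omega|^2\ra
-|\xi|^2|\omega|^2\bigr).
\end{equation}
Moreover, for $\chi\in\cC(E)_+$ we have $\chi|\omega|\in\cC(E)$ and
\begin{equation}\label{eq:diag}
Q^\kappa(\chi|\omega|)\leq\E^{\HK}(\chi\omega).
\end{equation}
\end{prop}

\begin{proof}
Write $g_i=g_i^0+{\rm const}$ with $g_i^0\in\F\cap L^\infty$, and approximate
$g_i^0$ by $\beta G_\beta g_i^0$. On $E$, the form $\omega$ then converges
boundedly, while $\d\omega$, $\d_*\omega$ and $\d|\omega|^2$ converge in
$L^2$. So in proving \eqref{eq:K} we may assume $g_i^0\in\cT$. By density we
may also assume that $\xi$ is a finite $L^\infty$-combination of differentials
of elements of $\cT$.

Append all these functions to $\ff$, with coefficient $0$ in $\omega$. By
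Lemma~\ref{lem:exhaust}(1) and continuity in $\phi$, we may assume that $E$ is
adapted to the enlarged tuple. Now the $g_i$ are affine in $\ff$ and
$\xi=\sum_k\xi_k\d f_k$. Take $c_{kl}=\partial_kg_l-\xi_kg_l$. By
Lemma~\ref{lem:identity} and \eqref{eq:H},
\[
J(g,c)[\phi]=B_\omega[\phi]
-\int\phi\Bigl(\sum_{i,l}g_ig_l\la\xi,\d\Gamma_{il}\ra
+2\sum_l\la\xi,\d g_l\ra\la\d f_l,\omega\ra-|\xi|^2|\omega|^2\Bigr).
\]
The two sums add up to $\la\xi,\d|\omega|^2\ra$, so Lemma~\ref{lem:J} gives
\eqref{eq:K}.

Next put $\rho=(|\omega|^2+\eps)^{1/2}\in\cA(E)$. With $\xi=1_E\,\d\rho/\rho$,
\eqref{eq:K} gives $B_\omega[\chi^2]\geq\int\chi^2\Gamma(\rho)$. Together with
\eqref{eq:IMS1} this yields
\[
\E^{\HK}(\chi\omega)\geq\E(\chi\rho)-\eps\E(\chi)
+\la\kappa,\chi^2|\omega|^2\ra.
\]
Let $\eps\to0$ and use the lower semicontinuity of $\E$.
\end{proof}

\section{Hodge-Kodaira Laplacian}\label{sec:HK}

\begin{lem}\label{lem:HK}
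The space $\cR$ is dense in $L^2(T^*M)$. The operators $\d$ and $\d_*$ in
\eqref{eq:d} are well defined and closable on $\cR$.
\end{lem}

\begin{proof}
Fix a tuple. Suppose that a function $w$ is square integrable on each adapted
set $E$, and that $\int\phi w=0$ for all such $E$ and $\phi\in\cC(E)_+$. We
claim that $w=0$. Indeed, multiplying $\phi$ by elements of $\cA_+$ gives
$\phi w=0$. By Lemma~\ref{lem:exhaust}(1) this extends to all $\phi\in\cC_+$,
and $\cC$ is dense in $L^2$.

Since $\d\cT$ generates the cotangent module, it follows that the forms
$\phi\,\d f_1\in\cR$ are total in $L^2(T^*M)$, and the forms
$\phi\,\d f_1\wedge\d f_2$ are total in $L^2(\Lambda^2T^*M)$. Here
$f_1,f_2\in\cT$, and $\phi\in\cC(E)_+$ with $E$ adapted to $(f_1,f_2)$.

The assertion for $\d_*$ follows from
\begin{equation}\label{eq:adj}
\int u\,\d_*\omega=\int\la\d u,\omega\ra,\qquad u\in\F,
\end{equation}
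which holds by the Leibniz rule and truncation.

To treat $\d$, fix $f_1,f_2,E,\phi$ as above. Let
$\omega=\sum_{j=1}^ng_j\d f_j\in\cR$, where we allow $g_1=g_2=0$. Suppose
first that $E$ is adapted to the whole tuple. By \eqref{eq:H}, on $E$,
\[
\la\d\omega,\d f_1\wedge\d f_2\ra
=\Gamma(f_1,\la\omega,\d f_2\ra)-\Gamma(f_2,\la\omega,\d f_1\ra)
-\sum_jg_j(H_{21j}-H_{12j}).
\]
Let $(i,k)$ be $(1,2)$ or $(2,1)$. Apply Lemma~\ref{lem:J} to the $i$-th unit
vector and to the matrix whose only nonzero row is the $k$-th, equal to
$s(g_j)_j$. This gives
\[
B_{ii}[\phi]+2s\int\phi\sum_jg_jH_{ikj}
+s^2\int\phi\,\Gamma_{kk}|\omega|^2\geq0,\qquad s\in\R.
\]
Using the discriminant and \eqref{eq:ibp}, we obtain
\begin{multline*}
\Bigl|\int\phi\la\d\omega,\d f_1\wedge\d f_2\ra\Bigr|\\
\leq\sum_{(i,k)}\Bigl\{\Bigl|\int\la\omega,\d f_i\ra\,
\d_*(\phi\,\d f_k)\Bigr|
+\Bigl(B_{ii}[\phi]\int\phi\,\Gamma_{kk}|\omega|^2\Bigr)^{1/2}\Bigr\}.
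\end{multline*}
Each term here is continuous for $\dto$ in $\phi\in\cC(E)_+$ as soon as $E$ is
adapted to $(f_1,f_2)$. By Lemma~\ref{lem:exhaust}(1), the inequality
therefore holds under this weaker condition. Its right side is at most
$C\|\omega\|_2$, with $C$ depending only on $f_1,f_2,\phi$. By totality,
$\omega=0$ implies $\d\omega=0$, and $\d$ is closable.
\end{proof}

Thus $H^{1,2}(T^*M)$ and the closed form $\E^{\HK}$ are defined. Its generator
$\Delta^{\HK}$ is the \emph{Hodge-Kodaira Laplacian}. We next show that the
localized forms of Proposition~\ref{prop:Kato} are dense in $H^{1,2}(T^*M)$.

\begin{lem}\label{lem:global}
If $f\in\cT$, then $|\d f|\in D(\E^\kappa)$.
\end{lem}

\begin{proof}
Put $u=|\d f|$ and $V_n=R(c_f\wedge n)\in D(\E^{q\kappa})$. By
Lemma~\ref{lem:exhaust}(2) for $q\kappa$, choose a set $E_n$ adapted to $f$ on
which $1/V_n$ is bounded, and $\phi_n\in\cC(E_n)_+$ with
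$\|V_n-\phi_n\|_{q\kappa}\leq1/n$. Let $e_n$ be the $q\kappa$-excessive
majorant of $V_n-\phi_n$ from Lemma~\ref{lem:exc}(1). The function
\[
r=r_n:=e_n+R\bigl((c_f-n)^+\bigr)+V_f/n
\]
is $q\kappa$-excessive and bounded away from $0$ on $E_n$. It satisfies
$r+\phi_n\geq V_f\geq u^q$, and $r_n\to0$ in measure.

Let $E=\{u^q>r\}\subset E_n$ and $y=r^{1/q}$. On $E$ both $u$ and $r$ are
bounded and bounded away from $0$, so all their real powers belong to
$\cA(E)$. The function $(u^q-r)^+$ is unchanged on $E_n$ if $r$ is truncated
at a large constant, so it agrees there with some $a\in\cA_+$. It lies between
$0$ and $\phi_n$, hence equals $a\wedge\phi_n$ and belongs to $\cC(E)$. Since
$(s^{1/q}-t^{1/q})/(s-t)$ extends smoothly to $]0,\infty[^2$, we conclude that
\[
z=z_n:=(u-y)^+\in\cC(E)_+.
\]

Apply \eqref{eq:K} with $\omega=\d f$, $\phi=z/u$ and $\xi=1_E\,\d u/u$. It
becomes
\[
Q^\kappa(u,z)\leq-\int\frac zu\,\Gamma(f,\Delta f)\leq\int u\,|\d\Delta f|.
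\]
Next apply Lemma~\ref{lem:exc}(2) for $q\kappa$ to $r$, with the test function
$\frac1qr^{1/q-1}z$. The term containing $\Gamma(r)$ is nonpositive, so
\[
Q^\kappa(y,z)\geq-\frac\alpha q\int yz\geq-\alpha\|u\|_2^2.
\]
Hence $Q^\kappa(z_n)=Q^\kappa(u-y,z_n)$ is bounded above uniformly in $n$.
Since $z_n\to u$ in $L^2$, we get $u\in D(\E^\kappa)$.
\end{proof}

\begin{lem}\label{lem:core}
Let $\omega=\sum_ig_i\,\d f_i\in\cR$ and $v_0\in D(\E^\kappa)_+$. There are
sets $E_k$ adapted to $\ff$, on each of which $v_0$ is bounded, and
$\chi_k\in\cC(E_k)_+$ such that $\chi_k\omega\to\omega$ in $H^{1,2}(T^*M)$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:global} and~\ref{lem:exc}(1), there is a
$\kappa$-excessive $v\in D(\E^\kappa)$ with $v\geq v_0+|\omega|$. Take $E_k$
and $\phi_k$ from Lemma~\ref{lem:exhaust}(2) with $W=W_{\ff}+v$. Put
$\chi_k=\phi_k/v\in\cC(E_k)$, so that $0\leq\chi_k\leq1$. By \eqref{eq:IMS0}
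and Lemma~\ref{lem:exc}(2),
\[
\int|\omega|^2\Gamma(\chi_k)\leq\int v^2\Gamma(\chi_k)
=Q^\kappa_\alpha(\phi_k)-Q^\kappa_\alpha(v,\chi_k^2v)
\leq\|\phi_k\|_\kappa^2.
\]
Hence $\chi_k\omega\in\cR$ is bounded in $H^{1,2}(T^*M)$. Also
$|\omega-\chi_k\omega|\leq v-\phi_k\to0$ in $L^2$. Passing to convex
combinations of the $\chi_k$ and finite unions of the $E_k$ gives strong
convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\cR_0\subset\cR$ be the set of forms $\chi\omega$ appearing in
\eqref{eq:diag}. It is stable under multiplication by $\cA$, and it is dense
in $H^{1,2}(T^*M)$ by Lemma~\ref{lem:core}.

\begin{lem}\label{lem:proj}
Let $\omega\in H^{1,2}(T^*M)$ and $u\in D(\E^\kappa)_+$. Then
$\Pi(\omega,u)\in H^{1,2}(T^*M)$, $|\omega|\vee u\in D(\E^\kappa)$, and
\[
\E^{\HK}(\Pi(\omega,u))+\E^\kappa(|\omega|\vee u)
\leq\E^{\HK}(\omega)+\E^\kappa(u).
\]
\end{lem}

\begin{proof}
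With the forms extended by $+\infty$, the left side is lower semicontinuous
for $L^2$-convergence of $(\omega,u)$. So we may assume $\omega\in\cR_0$ and
$u\in\cC_+$.

By \eqref{eq:diag}, $D(\omega):=\E^{\HK}(\omega)-Q^\kappa(|\omega|)\geq0$ on
$\cR_0$. For $\omega\in\cR_0$, identity \eqref{eq:IMS1} holds for every
multiplier $h\in\cA_+$. Subtracting \eqref{eq:IMS0} gives
\[
D(h\omega)=\E^{\HK}(\omega,h^2\omega)-Q^\kappa(|\omega|,h^2|\omega|),
\]
which is linear in $h^2$. If $0\leq h\leq1$ and $0<\theta<1$, it follows that
\[
D(\omega)-\theta D(h\omega)=D\bigl(\sqrt{1-\theta h^2}\,\omega\bigr)\geq0.
\]
Hence $D(h\omega)\leq D(\omega)$. The choice
$h=(u+\eps)/(|\omega|\vee(u+\eps))$ yields
\[
\E^{\HK}(\Pi(\omega,u+\eps))\leq\E^{\HK}(\omega)-Q^\kappa(|\omega|)
+Q^\kappa\bigl(|\omega|\wedge(u+\eps)\bigr).
\]
As $\eps\to0$, $|\omega|\wedge(u+\eps)$ tends to $|\omega|\wedge u$ both in
$\F$ and in the sense of $\dto$. Conclude by \eqref{eq:cont}, lower
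semicontinuity and \eqref{eq:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertions are Lemma~\ref{lem:HK}.

(1) For $f\in\cT$ we have $\d f\in\cR$. By \eqref{eq:adj},
$\E^{\HK}(\d f,\eta)=-\int\la\d\Delta f,\eta\ra$ for all $\eta\in\cR$. So
$\Delta^{\HK}\d f=\d\Delta f$. Hence $R_\beta^{\HK}\d h=\d G_\beta h$ for
$h\in\F$ and $\beta>0$. Euler's formula
$P_t=\lim_n(\frac ntG_{n/t})^n$, which holds strongly on $\F$, and its
analogue for $P_t^{\HK}$ give (1).

(2) Take $u=0$ in Lemma~\ref{lem:proj}.

(3) Let $\alpha$ now be any number greater than $-\lambda_\kappa$. By (2), the
form $\E^{\HK}_\alpha$ is coercive. Given $\eta\in L^2(T^*M)$, the pair
$\omega=R_\alpha^{\HK}\eta$, $u=R_\alpha^\kappa|\eta|\geq0$ is the unique
minimizer of
\[
I(\omega,u)=\E^{\HK}_\alpha(\omega)+\E^\kappa_\alpha(u)
-2\int\bigl(\la\eta,\omega\ra+|\eta|u\bigr).
\]
Put $\omega'=\Pi(\omega,u)$ and $u'=|\omega|\vee u$. Then
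\[
|\omega'|^2+u'^2=|\omega|^2+u^2,\qquad
\la\eta,\omega-\omega'\ra\leq|\eta|(|\omega|-u)^+=|\eta|(u'-u).
\]
By Lemma~\ref{lem:proj}, $I(\omega',u')\leq I(\omega,u)$. Hence $u'=u$, that
is, $|\omega|\leq u$.

(4) Iterate (3) and apply Euler's formula.
\end{proof}

\begin{prop}\label{prop:same}
Suppose \eqref{eq:Kato} and ${\sf BE}_2(\kappa,\infty)$. Then
Assumption~\ref{asmp} holds, and $P_t^\kappa$, $P_t^{\HK}$ are the semigroups
of \cite{Braun,Kuwae}.
\end{prop}

\begin{proof}
We use the following facts, collected in \cite[Sections~1 and~3]{Kuwae}.
\begin{itemize}
\item One has $\int\tilde u^2\d|\kappa|\leq C\|u\|_{\F}^2$, and
$\E(u)+\int\tilde u^2\d\kappa$ is a closed semibounded form on $\F$.
\item Estimate \eqref{eq:GE} holds with $q=1$ for the semigroup of this form.
\item ${\rm Test}(M)=\{f\in\cT\mid f,|\d f|\in L^\infty\}$ contains
$P_t(L^2\cap L^\infty)$ for $t>0$.
\end{itemize}
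Take $g\in\F$ with $\tilde g>0$ q.e.\ and put $U_n=\{\tilde g>1/n\}$. Then
$|\kappa|(U_n)<\infty$, so $\kappa$ is a quasi-local distribution. As $\cC$ is
dense in $\F$, our $\E^\kappa$ is the form above. Thus Assumption~\ref{asmp}
holds with $q=1$.

In \cite{Braun,Kuwae} the Hodge-Kodaira energy is closed from the span of the
forms $g\,\d p$ with $p\in{\rm Test}(M)$ and $g\in{\rm Test}(M)\cup\R1$. These
lie in $\cR$, and on them $\d$ and $\d_*$ are given by \eqref{eq:d}
\cite[Theorem~7.5 and Lemma~7.15]{Braun}. So the form domain used there is a
closed subspace $\mathscr H$ of our $H^{1,2}(T^*M)$. We must show
$\cR\subset\mathscr H$.

Approximating coefficients by the heat flow gives $g\,\d p\in\mathscr H$ for
all $g\in\cA$ and $p\in{\rm Test}(M)$. Now let $g\,\d f$ be one of the
generators of $\cR$. Since ${\rm Test}(M)$ is a core for $\Delta$, there are
$p_j\in{\rm Test}(M)$ with $\sum_j\|p_j-f\|_{D(\Delta)}<\infty$. By
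Theorem~\ref{thm:main}(2), $v_0:=\sum_j|\d(p_j-f)|\in D(\E^\kappa)$. Take
$\chi_k$ from Lemma~\ref{lem:core}. As $v_0$ is bounded on $E_k$, dominated
convergence gives $\chi_kg\,\d p_j\to\chi_kg\,\d f$ in $H^{1,2}(T^*M)$ as
$j\to\infty$. Letting $k\to\infty$ yields $g\,\d f\in\mathscr H$.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:Lp} and~\ref{cor:self}}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
For $p<\infty$, combine Theorem~\ref{thm:main}(4) and Lemma~\ref{lem:C0}. If
$\kappa$ is moderate, define $P_t^{\HK}$ on $L^\infty(T^*M)$ as the adjoint of
the semigroup on $L^1(T^*M)$. It is weakly* continuous, and by symmetry it
agrees with the original semigroup on $L^2\cap L^\infty$. Finally,
\[
\Bigl|\int\la P_t^{\HK}\omega,\eta\ra\Bigr|
\leq\int|\omega|\,P_t^\kappa|\eta|=\int|\eta|\,P_t^\kappa|\omega|
\]
for every $\eta\in L^1(T^*M)$, which gives the domination.
\end{proof}

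\begin{proof}[Proof of Corollary~\ref{cor:self}]
Parts (1) and (4) of Theorem~\ref{thm:main} give
$|\d P_tf|\leq P_t^\kappa|\d f|$. If $2\kappa$ is moderate, then so is
$\kappa$, by Jensen's inequality. In this case ${\sf BE}_2(\kappa,\infty)$
gives Assumption~\ref{asmp} with $q=2$, hence \eqref{eq:GE} with $q=1$, hence
${\sf BE}_1(\kappa,\infty)$. The converse is
\cite[Proposition~3.7]{ERST}, which states that \eqref{eq:GE} for $q=1$
implies \eqref{eq:GE} for $q=2$.
\end{proof}

\section{Examples}\label{sec:ex}

Theorem~\ref{thm:main} applies to all the tamed spaces constructed in
\cite[Section~4]{ERST}, with no Kato or Dynkin condition to check. The two
elementary examples below show that the class of spaces, and not only the
class of bounds, has grown.

\begin{example}[Curvature that is not a measure]
This is a simple case of the singular time changes studied by
Sturm~\cite{Sturm}. Let $M=(\R/2\pi\mathbb Z)^2$ with flat gradient $\nabla$
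and Laplacian $\Delta_0$, and let $w$ be Lipschitz. Put
\[
\m=e^{2w}\d x,\qquad\E(f)=\int|\nabla f|^2\d x,\qquad
\la\kappa,\phi\ra=\int\nabla w\cdot\nabla\phi\,\d x.
\]
For large $\alpha$, the form $Q^\kappa_\alpha$ is equivalent to the squared
$W^{1,2}$-norm. If $w$ is smooth, $\kappa$ is the Gauss curvature measure of
the metric $e^{2w}|\d x|^2$, and
$|\d G_\alpha f|\leq R_\alpha^\kappa|\d f|$ is classical. In general, mollify
$w$. Both resolvents solve uniformly coercive problems whose coefficients
converge boundedly almost everywhere, so the inequality passes to the limit.
By Euler's formula, Assumption~\ref{asmp} holds with $q=1$.

Suppose that the space is also tamed by a measure $\nu$ satisfying
\eqref{eq:Kato}. Then $\nu$ is finite, since $1\in\F$. For smooth $\phi>0$,
the form
\[
\omega=\phi e^w\d x^1
=\phi e^w(\cos x^1\,\d\sin x^1-\sin x^1\,\d\cos x^1)
\]
lies in $\cR$. It satisfies $|\omega|=\phi$ and
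$\E^{\HK}(\omega)=\int|\nabla\phi+\phi\nabla w|^2\d x$.
Theorem~\ref{thm:main}(2), applied with $\nu$, shows that the distribution
$-\Delta_0w+|\nabla w|^2-\nu$ is nonnegative. So $\Delta_0w$ is a measure.
Hence, if $w=w(x^1)$ and $w'$ is bounded but not of bounded variation, the
theorem of \cite{Kuwae} does not apply for any choice of the curvature bound.
\end{example}

\begin{example}[A space that is not tamed]
Let $n\geq6$ and $a>1$. Equip $M=\,]0,\infty[\,\times S^{n-1}$ with the cone
metric $\d r^2+a^2r^2g_{S^{n-1}}$, and let $\F=W^{1,2}_0(M)$. The Ricci
curvature is bounded below by $k=-(n-2)(1-a^{-2})r^{-2}$. Since
$n-2\leq(n-2)^2/4$, Hardy's inequality shows that $\kappa=k\m$ is semibounded.

The Friedrichs heat flow on $1$-forms is dominated by $P_t^\kappa$, by the
classical inequality for Dirichlet problems on an exhaustion of $M$.
Separation of variables shows that $C_c^\infty(M)$ is a core for $\Delta$, as
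$n\geq4$. So this flow sends $\d f$ to $\d P_tf$, and Assumption~\ref{asmp}
holds with $q=1$.

Now let $f=\rho(r)Y$, where $Y$ is a spherical harmonic of degree one and
$0\leq\rho\in C_c^\infty(]0,\infty[)$ is nonzero. Then $G_\alpha f=h(r)Y$, and
$h(r)\sim cr^\gamma$ as $r\to0$ with $c>0$. Here $\gamma$ is the positive root
of $\gamma(\gamma+n-2)=(n-1)a^{-2}$, so $\gamma<1$. Thus $|\d f|$ is bounded,
while $|\d G_\alpha f|$ is unbounded for every $\alpha>0$. A gradient estimate
with a moderate distribution would bound $|\d G_\alpha f|$ for large $\alpha$.
So this space is not tamed.
\end{example}

\end{document}
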